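\documentclass[10pt]{amsart}

\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\swapnumbers
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Mat}{\mathrm{Mat}}

\begin{document}

\title{A short proof of Wilde's theorem on primitive characters and permutation characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wilde showed that a primitive character $\chi$ of odd degree of a solvable group $G$ determines a conjugacy class of subgroups $U$ with $\bar\chi\chi=(1_U)^G$. We give a short elementary proof, under his original, weaker hypotheses. The matrix algebra affording $\bar\chi\chi$ is a tensor product of algebras attached to chief factors of $G$. Rescaling the multiplication makes each of these commutative, and $G$ then permutes its primitive idempotents.
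\end{abstract}

\maketitle

\section{Introduction}

An irreducible character $\chi$ of a finite group $G$ is called \emph{quasi-primitive} when $\chi\vert_N$ has only one irreducible constituent, up to multiplicity, for every $N\vartriangleleft G$. Every primitive character has this property. The main theorem of Wilde's paper \cite{Wilde} says that if $\chi$ is quasi-primitive of odd degree, and $G$ is $p$-solvable for all primes $p$ dividing $\chi(1)$, then
\begin{equation*}
\bar\chi\chi=(1_U)^G\tag{\dag}
\end{equation*}
for a subgroup $U$ which can be singled out, up to conjugacy, by means of the zeros of $\chi$. The exact statement is Theorem A below, and our purpose is to simplify its proof.

Wilde first passes to a central extension of $G$, where $\chi$ becomes a product of strongly irreducible characters, as in the work of Brauer \cite{Brauer} and of Ferguson and Turull \cite{FT}. For each factor he computes the absolute values of the character, finds a complement to a chief factor, and proves that the character has no zeros on this complement. The last step is the hard one. It rests on a computation of a Schur multiplier, or alternatively on Isaacs' theorem on fully ramified sections \cite[Theorem 9.1]{Isaacs1973}, whose proof was later simplified by Ladisch \cite{Ladisch}.

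None of these steps is needed here. The character $\bar\chi\chi$ is afforded by the conjugation action of $G$ on a matrix algebra, and we simply produce a basis of this algebra which $G$ permutes. A chief series breaks the algebra into tensor factors. In each factor, an explicit change of the multiplication gives a commutative algebra on which $G$ still acts, and its primitive idempotents form the basis (Lemma \ref{basis}). The subgroup $U$ is then a point stabilizer.

The ingredients have a history. The centralizer algebras which occur as our tensor factors are standard in Clifford theory, and are the main tool of \cite{Ladisch}. The eigenspace argument which opens Lemma \ref{basis} is familiar from ergodic actions of abelian groups \cite{OPT}. Correcting a product by the square root of a commutator is Baer's trick \cite{Baer}; for graded algebras, compare Scheunert \cite{Scheunert}. For a Heisenberg group of odd order, the resulting basis consists, up to a scalar, of the phase point operators of quantum theory, which are known to be permuted by the normalizer of that group (see \cite{Zhu}). What is offered here is the observation that together these give (\dag) directly. For the uniqueness of $U$ we keep Wilde's idea of descending to a maximal subgroup with small core. We apply it to permutation actions rather than to characters, which removes the need for his result on restricting maximal subgroups \cite[Proposition 4.10]{Wilde} and also extends his Theorem G (see Corollary D).

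The results are stated in Section 2, where Theorem A is deduced from an existence statement, Theorem B, and a group-theoretic statement, Theorem C. These are proved, independently of each other, in Sections 3 and 4.

All groups are finite. We call $G$ \emph{$\pi(n)$-solvable} if it is $p$-solvable for every prime $p$ dividing $n$. No result of \cite{Wilde} is used. Beyond the first facts about representations and permutation groups, we need two textbook results. One is the conjugacy of the complements to an abelian normal Hall subgroup (Schur--Zassenhaus). The other is needed only when $G$ is not solvable: if $L\vartriangleleft K$ and $\theta\in\Irr(K)$ lies over $\varphi\in\Irr(L)$, then $\theta(1)/\varphi(1)$ divides $\abs{K:L}$ \cite[Corollary 11.29]{Isaacs1976}.

\section{Statement of results}

\begin{defn}[\cite{Wilde}]
A subgroup $U\subseteq G$ is a \emph{complete intersection} if $G$ is $\pi(\abs{G:U})$-solvable and there are maximal subgroups $M_1,\dots,M_n$ of $G$ with
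$$U=M_1\cap\dots\cap M_n\quad\text{and}\quad\abs{G:U}=\abs{G:M_1}\cdots\abs{G:M_n}.$$
The case $n=0$, $U=G$ is allowed.
\end{defn}

\begin{thmA}[\cite{Wilde}, Theorem C]
Let $\chi\in\Irr(G)$ be quasi-primitive of odd degree, where $G$ is $\pi(\chi(1))$-solvable. Among the complete intersections in $G$ on which $\chi$ has no zeros, those which are maximal under inclusion form a single conjugacy class. Every member $U$ of this class satisfies $\bar\chi\chi=(1_U)^G$.
\end{thmA}

We obtain this from the next two results.

\begin{thmB}
Under the hypotheses of Theorem A, there is a complete intersection $U\subseteq G$ with $\bar\chi\chi=(1_U)^G$.
\end{thmB}

\begin{proof}
This is given in Section 3.
\end{proof}

\begin{thmC}
Let $H$ and $U$ be complete intersections in a group $G$. If each element of $H$ lies in some conjugate of $U$, then $H$ lies in a conjugate of $U$.
\end{thmC}

\begin{proof}
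This is given in Section 4.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take $U$ as in Theorem B. Then $\chi(g)\neq0$ exactly when $g$ lies in a conjugate of $U$. So the conjugates of $U$ are complete intersections on which $\chi$ has no zeros, and by Theorem C every such complete intersection is contained in one of them. As they all have the same order, they are precisely the maximal ones.
\end{proof}

Since Theorem C assumes the same of $H$ as of $U$, it also gives a dual description of $U$. Wilde proves the following when $U$ is what he calls a regular intersection, a stronger condition which he verifies for $\abs{G:Z(\chi)}$ odd \cite[Theorems F and G]{Wilde}. In the form below it applies to every character in Theorem A.

\begin{corD}
Let $U$ and $V$ be complete intersections in $G$, and let $\chi\in\Irr(G)$ satisfy $\bar\chi\chi=(1_U)^G$. Then $\chi$ vanishes outside the union of the conjugates of $V$ if and only if $V$ contains a conjugate of $U$. If $V$ is a maximal subgroup and contains no conjugate of $U$, then $\chi\vert_V$ is irreducible.
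\end{corD}

\begin{proof}
The support of $\chi$ is the union of the conjugates of $U$, so the first assertion follows from Theorem C. In the second, $U$ fixes no coset of $V$, so $UV=G$ by Lemma \ref{dichotomy} below. Hence $[\chi,\chi]_V=[(1_U)^G,1]_V=1$.
\end{proof}

\section{Proof of Theorem B}

Write $\Mat_d$ for the algebra of complex $d\times d$ matrices, and $a^*$ for the conjugate transpose of $a$. Subalgebras are understood to contain the identity matrix. Given a unitary representation $\rho$ of $G$ of degree $d$, we let $G$ act on $\Mat_d$ by $a^g=\rho(g)^{-1}a\rho(g)$. This action preserves products and commutes with $*$.

\begin{lem}\label{basis}
Let $B$ be a $G$-invariant subalgebra of $\Mat_d$, closed under $*$ and of odd dimension $m$. Suppose that $K\vartriangleleft G$ induces an abelian group of automorphisms of $B$, and that only the scalars in $B$ are fixed by $K$. Then $B$ has a basis which is permuted by $G$, and on which $K$ is transitive.
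\end{lem}

\begin{proof}
For a linear character $\lambda$ of $K$, put
$$B_\lambda=\{b\in B : b^k=\lambda(k)b\text{ for all }k\in K\}.$$
Then $B=\bigoplus_{\lambda\in\Lambda}B_\lambda$, where $\Lambda=\{\lambda : B_\lambda\neq0\}$. If $a,b\in B_\lambda$ and $a\neq0$, then $a^*a$ and $a^*b$ are fixed by $K$, so they are scalars, and $a^*a\neq0$. Hence $a$ is invertible and $b\in\CC a$. Thus each $B_\lambda$ with $\lambda\in\Lambda$ is spanned by one invertible matrix. Since $B_\lambda B_\mu\subseteq B_{\lambda\mu}$, it follows that $\Lambda$ is a group of order $m$, and that there are non-zero scalars $c(\lambda,\mu)$ with
$$ab=c(\lambda,\mu)\,ba\qquad(a\in B_\lambda,\ b\in B_\mu).$$
This relation shows that $c$ is multiplicative in each variable, with $c(\lambda,\lambda)=1$ and $c(\mu,\lambda)=c(\lambda,\mu)^{-1}$. In particular $c^m=1$. Put $s=c^{(m-1)/2}$, so that $sc=s^{-1}$, and define a new bilinear product on $B$ by
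$$a\circ b=s(\lambda,\mu)\,ab\qquad(a\in B_\lambda,\ b\in B_\mu).$$
As $s$ is multiplicative in each variable, this product is associative and has the same identity as before. It is commutative, because
$$a\circ b=s(\lambda,\mu)c(\lambda,\mu)\,ba=s(\mu,\lambda)\,ba=b\circ a.$$
It is also preserved by $G$. Indeed, since $K$ is normal, each $g\in G$ permutes the spaces $B_\lambda$, and $a^g$, $b^g$ commute up to the same scalar as $a$, $b$ do.

Let $0\neq a\in B_\lambda$. The powers of $a$ are the same for both products, since $s(\lambda^i,\lambda)=1$, and $a^m$ is a non-zero scalar, since $\lambda^m=1$. So the operator $x\mapsto a\circ x$ has a non-zero scalar as its $m$th power, and is diagonalizable. These operators commute, so in a suitable basis the regular representation embeds $(B,\circ)$ in the algebra of diagonal $m\times m$ matrices. Comparing dimensions, we get $(B,\circ)\cong\CC^m$.

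The primitive idempotents of $(B,\circ)$ therefore form a basis of $B$, and $G$ permutes them. The number of $K$-orbits on this basis is the dimension of the space of $K$-fixed elements of $B$, which is $1$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\rho$ be a unitary representation affording $\chi$, and let $d=\chi(1)$. The $G$-module $\Mat_d$ affords $\bar\chi\chi$. For $N\vartriangleleft G$, let $A_N$ be the linear span of $\rho(N)$. It is a $G$-invariant subalgebra, closed under $*$. By quasi-primitivity, $\rho\vert_N$ is a sum of copies of one irreducible representation, of degree $d_N$ say, so $A_N\cong\Mat_{d_N}$. In particular $A_1=\CC$ and $A_G=\Mat_d$.

Let $K/L$ be a chief factor of $G$, let $B$ be the centralizer of $A_L$ in $A_K$, and put $e=d_K/d_L$. The simple $A_K$-module is a sum of $e$ copies of the simple $A_L$-module. So we may identify $A_K$ with $\Mat_{d_L}\otimes\Mat_e$ in such a way that $A_L=\Mat_{d_L}\otimes1$ and $B=1\otimes\Mat_e$. Hence multiplication gives an isomorphism of $G$-modules
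\begin{equation}\label{tensor}
A_L\otimes B\cong A_K.
\end{equation}
Here $\dim B=e^2$ is odd, since $e$ divides $\chi(1)$.

Suppose that $e>1$. As $e$ also divides $\abs{K:L}$ by \cite[Corollary 11.29]{Isaacs1976}, the solvability hypothesis shows that $K/L$ is abelian. Now $B$ is closed under $*$, the group $L$ acts trivially on it, and its $K$-fixed elements are central in $A_K$ and so are scalars. By Lemma \ref{basis}, $B$ affords $(1_M)^G$ for a proper subgroup $M$ with $L\subseteq M$ and $MK=G$. This subgroup is maximal. For if $J$ is a proper subgroup of $G$ containing $M$, then $L\subseteq J\cap K\neq K$, and $J\cap K$ is normal in $JK=G$ because $K/L$ is abelian. So $J\cap K=L$ and $J=M(J\cap K)=M$.

Applying (\ref{tensor}) along a chief series, and omitting the factors with $e=1$, we find maximal subgroups $M_1,\dots,M_n$ with
$$\bar\chi\chi=(1_{M_1})^G\cdots(1_{M_n})^G.$$
This is the permutation character of $G$ on the product of the coset spaces of the $M_i$, and the action is transitive since $[\bar\chi\chi,1_G]=1$. The point stabilizer $U=\bigcap_iM_i$ therefore satisfies $\bar\chi\chi=(1_U)^G$ and $\abs{G:U}=\prod_i\abs{G:M_i}=\chi(1)^2$. In particular, $U$ is a complete intersection.
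\end{proof}

\begin{rem}
The oddness of $\chi(1)$ was used only to make $(m-1)/2$ an integer. It cannot be dropped: as noted in \cite{Wilde}, (\dag) fails for a primitive character of degree $2$ of $GL_2(\mathbb F_3)$.
\end{rem}

\section{Proof of Theorem C}

Call a $G$-set $\Omega$ \emph{affine} if it is primitive, $\abs{\Omega}>1$, and $G$ is $\pi(\abs{\Omega})$-solvable. The index condition in the definition of a complete intersection says that $G$ is transitive on the product of the coset spaces of the $M_i$. So the complete intersections are exactly the point stabilizers in transitive products of affine $G$-sets.

Our first lemma is classical, going back to Galois and Ore \cite{Ore}. We include the usual proof.

\begin{lem}\label{ore}
Let $\Omega$ be an affine $G$-set with kernel $N$. Then $G/N$ has a unique minimal normal subgroup, and this is transitive on $\Omega$. Any primitive $G$-set with kernel $N$ has the same point stabilizers as $\Omega$.
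\end{lem}

\begin{proof}
We may take $N=1$. Let $X$ be a minimal normal subgroup and $p$ a prime dividing $\abs{\Omega}$. By primitivity $X$ is transitive, so $p$ divides $\abs{X}$ and $X$ is an abelian $p$-group. A transitive abelian permutation group is regular and self-centralizing. Hence $C_G(X)=X$, and there is no other minimal normal subgroup.

Let $M$ be a point stabilizer in any faithful primitive $G$-set. Then $M$ complements $X$, and we must show that its conjugacy class is determined. This is clear if $X=G$, so fix a chief factor $R/X$ of $G$. If $R$ were a $p$-group, then $X\cap Z(R)\neq1$ and so $X\subseteq Z(R)$, contrary to $C_G(X)=X$. Thus $R/X$ is a $p'$-group, and by Schur--Zassenhaus the complement $M\cap R$ to $X$ in $R$ is determined up to conjugacy. Finally, $M\cap R\neq1$ is normal in the core-free maximal subgroup $M$, so $M=N_G(M\cap R)$.
\end{proof}

\begin{lem}\label{dichotomy}
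Let $H$ be a complete intersection in $G$, and let $\Omega_0$ be an affine $G$-set. Then either $H$ is transitive on $\Omega_0$, or it fixes a point of $\Omega_0$.
\end{lem}

\begin{proof}
Write $H$ as the stabilizer of $(\omega_1,\dots,\omega_n)$ in a transitive product $\Omega_1\times\dots\times\Omega_n$ of affine $G$-sets. We argue by induction on $n$. For $0\leq i\leq n$ let $N_i$ be the kernel of $\Omega_i$, and let $K/N_0$ be the unique minimal normal subgroup of $G/N_0$. If $K\subseteq N_i$ for all $i\geq1$, and in particular if $n=0$, then $H$ contains $K$ and so is transitive on $\Omega_0$.

Otherwise, renumber so that $N_1$ is minimal among those of $N_1,\dots,N_n$ which do not contain $K$. Let $M\supseteq H$ be the stabilizer of $\omega_1$. It is a maximal subgroup with core $N_1$, and it is transitive on $\Omega_2\times\dots\times\Omega_n$.

Suppose that $N_j\subseteq N_1$ for some $j\neq1$. Then $N_j=N_1$: for $j\geq2$ this follows from the minimality of $N_1$, and for $j=0$ from $K\nsubseteq N_1$. By Lemma \ref{ore}, $M$ fixes a point of $\Omega_j$. Transitivity rules out $j\geq2$, so $j=0$ and $H$ fixes a point of $\Omega_0$.

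In the remaining case $MN_j=G$ for all $j\neq1$, so $M$ induces the same permutation group on $\Omega_j$ as $G$ does. Thus $\Omega_0,\Omega_2,\dots,\Omega_n$ are affine $M$-sets. Since $H$ is the stabilizer in $M$ of $(\omega_2,\dots,\omega_n)$, the inductive hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem C]
Write $U$ as a point stabilizer in a transitive product $\Delta=\Delta_1\times\dots\times\Delta_r$ of affine $G$-sets. By hypothesis, each element of $H$ fixes a point of $\Delta$, and hence a point of every $\Delta_i$. The identity fixes more than one. So the average number of fixed points on $\Delta_i$ of the elements of $H$ exceeds $1$, which means that $H$ is intransitive on $\Delta_i$. By Lemma \ref{dichotomy}, $H$ fixes a point of each $\Delta_i$. It therefore fixes a point of $\Delta$, and so lies in a conjugate of $U$.
\end{proof}

\end{document}
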